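\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\def\Re{\mathop{\rm Re}\nolimits}
\def\R{\mathbb R}
\def\N{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Degenerate 3-evolution equations]{An elementary proof of Gevrey well-posedness for degenerate 3-evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arias Junior and Ascanelli on Gevrey well-posedness for third-order evolution equations whose leading coefficient vanishes at $t=0$. We let the Gevrey radius depend on $(t,x)$, and then need only integration by parts, the Leibniz rule and a geometric series. The argument also enlarges the range of Gevrey indices. In the case where the first order coefficient vanishes faster than the leading one, the original statement needs one more hypothesis, and an example shows that this hypothesis cannot be weakened.
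\end{abstract}

\maketitle

\section{Introduction and state of the art}

The subject of this note is the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Pu(t,x)=f(t,x), & (t,x)\in[0,T]\times\R,\\
u(0,x)=g(x), & x\in\R,
\end{cases}
\end{equation}
where, with $D=-i\partial$,
\begin{equation}\label{P}
P=D_t+a_3(t)D_x^3+a_2(t,x)D_x^2+a_1(t,x)D_x+a_0(t,x).
\end{equation}
Here $a_3$ is real and continuous. The coefficients $a_0,a_1,a_2$ are complex-valued and depend continuously on $t$ in $\mathcal B^\infty(\R)$, the space of smooth functions with bounded derivatives of every order $n\geq0$. For $\theta>1$ we work in the Gevrey--Sobolev spaces $H^m_{\rho;\theta}(\R)$, normed by
$$
\|v\|_{H^m_{\rho;\theta}}=\|\jb{D}^me^{\rho\jb{D}^{1/\theta}}v\|_{L^2},\qquad \jb{\xi}=(1+\xi^2)^{1/2},
$$
and in their union $H^\infty_\theta(\R)$ over $\rho>0$. As in \cite[Theorem 1]{AACM}, \emph{well-posedness in $H^\infty_\theta(\R)$} means the following. Given $m\in\R$ and $\rho>0$, there are $\rho',C>0$ such that for all $g\in H^m_{\rho;\theta}$ and $f\in C([0,T];H^m_{\rho;\theta})$ problem \eqref{CP} has exactly one solution $u\in C([0,T];H^m_{\rho';\theta})$, and
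\begin{equation}\label{WP}
\|u(t)\|^2_{H^m_{\rho';\theta}}\leq C\Big(\|g\|^2_{H^m_{\rho;\theta}}+\int_0^t\|f(\tau)\|^2_{H^m_{\rho;\theta}}\,d\tau\Big),\qquad t\in[0,T].
\end{equation}

When $a_3$ has no zeros, well-posedness is governed by the behavior of $a_2$ and $a_1$ as $|x|\to\infty$. For the Sobolev theory we refer to \cite{ABZ}. Sufficient conditions in $H^\infty_\theta(\R)$ were found in \cite{AAC,AACM}, by developing the method of Kajitani and Baba \cite{KB}. In the other direction, it is shown in \cite{AACnec} that coefficients such as $a_j=i\jb{x}^{-\sigma_j}$ force $j-2\sigma_j\leq1/\theta$ for $j=1,2$.

A leading coefficient vanishing at $t=0$ was studied by Cicognani and Reissig \cite{CR} for Schr\"odinger equations, and by Arias Junior and Ascanelli \cite{AA} for \eqref{P}. The proof in \cite{AA} is the only one we know for their theorem. It divides the phase space into zones, builds a pseudodifferential operator of infinite order, inverts it, conjugates $P$ by it, and concludes with the sharp G{\aa}rding and Fefferman--Phong inequalities.

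We use none of these steps. We measure $u$ by a series of weighted $L^2$ norms of its derivatives, in which the Gevrey radius is monotone in $t$ and in $x$. In the resulting norms the lower order part of $P$ is a small perturbation of $D_t+a_3(t)D_x^3$.

The ingredients are classical. The gain of a derivative from a monotone weight is Kato's smoothing identity \cite{Kato}. Craig, Kappeler and Strauss \cite{CKS} attach a different weight to each derivative and use the gain at one order to control the next; see also \cite{Akh} for weights in linear equations of KdV type. Series of energies with a radius decreasing in time are standard for weakly hyperbolic equations, see for instance \cite{DA}. Iteration in smoothing norms is the method of Kenig, Ponce and Vega \cite{KPV}. Our contribution is the choice \eqref{w} of the weights, which reduces the theorem to the two pointwise inequalities of Lemma \ref{pointwise}.

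\section{Main result}

We keep the hypotheses of \cite{AA}. Let $\ell,k,k',\sigma_1,\sigma_2>0$, write $k_2=k$, $k_1=k'$, and set
$$
b_0=1,\qquad b_j(t,x)=t^{k_j}\jb{x}^{-\sigma_j},\quad j=1,2.
$$
We assume that, for some $c_*,C_*>0$ and all $(t,x)\in[0,T]\times\R$,
\begin{gather}
c_*t^\ell\leq|a_3(t)|\leq C_*t^\ell,\label{a3}\\
|\partial_x^na_j(t,x)|\leq C_*^{n+1}n!\,b_j(t,x),\qquad n\in\N_0,\quad j=0,1,2.\label{aj}
\end{gather}
The admissible Gevrey indices are described by the numbers
\begin{equation}\label{p}
r_j=\min\Big\{\sigma_j,\frac{k_j+1}{\ell+1}\Big\},\quad j=1,2,\qquad p=\max\{2-2r_2,\,1-2r_1\}.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{a3} and \eqref{aj}, and let $\theta>1$ satisfy $p<1/\theta$. Then \eqref{CP} is well-posed in $H^\infty_\theta(\R)$. Moreover, every $\rho'\in(0,\rho)$ is admissible in \eqref{WP}, and $u\in C^1([0,T];H^m_{\rho';\theta})$.
\end{theorem}

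The main result of \cite{AA} is expressed through other indices. With $\bar\sigma_j=\min\{\sigma_j,1\}$, they are
\begin{equation}\label{q}
q_j=j-\frac{2\bar\sigma_j(k_j+1)}{\bar\sigma_j(\ell-k_j)+k_j+1},\quad j=1,2,\qquad q=\max\{q_2,q_1\}.
\end{equation}
We recover that result as a special case of Theorem \ref{main}.

\begin{theorem}[cf.\ {\cite[Theorem 2.2]{AA}}]\label{main2}
Assume \eqref{a3}, \eqref{aj} and
$$
k<\ell<2k+1,\qquad \sigma_2>\frac{k+1}{2+3k-\ell},\qquad 1<\theta<\frac1q.
$$
If $k'>\ell$, assume also that
\begin{equation}\label{extra}
1-2\sigma_1<1/\theta.
\end{equation}
Then \eqref{CP} is well-posed in $H^\infty_\theta(\R)$.
\end{theorem}

Condition \eqref{extra} is absent from the statement in \cite{AA}. The proof there is written for $k'<\ell$, see \cite[Subsection 4.1]{AA}, and in that case \eqref{extra} follows from $\theta<1/q$. For $k'>\ell$ it does not follow, and the conclusion is false whenever \eqref{extra} fails:

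\begin{proposition}\label{counter}
Let $\ell,k',\sigma_1>0$ and $\theta>1$ satisfy $1-2\sigma_1\geq1/\theta$. There is a coefficient $a_1$ obeying \eqref{aj} such that the Cauchy problem for $D_t+t^\ell D_x^3+a_1(t,x)D_x$ is not well-posed in $H^\infty_\theta(\R)$.
\end{proposition}

Thus Theorem \ref{main2} proves \cite[Theorem 2.2]{AA} for every choice of the parameters for which that statement is true. The excluded case does occur. For $\ell=\sigma_2=1$, $k=3/4$, $k'=3$, $\sigma_1=1/4$ we have $1/q=7/3$, while \eqref{extra} requires $\theta<2$.

\begin{remark}
If $k_j<\ell$ and $\sigma_j<1$, then $j-2r_j<q_j$, see Section \ref{sec5}. In \eqref{q} the degeneracy in time and the slow decay in space reinforce each other, whereas in \eqref{p} only the worse of the two counts. For example, $\ell=2$, $k=k'=1$, $\sigma_1=\sigma_2=2/3$ give $q=1$, so the interval $1<\theta<1/q$ is empty, but Theorem \ref{main} applies for $1<\theta<3/2$.
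\end{remark}

\begin{remark}
The factor $n!$ in \eqref{aj} enters only through the summability of the sequence $(c_n)$ in \eqref{leib}. It can therefore be replaced by $n!^{\theta_0}$ with $\theta_0<\theta$, as in \cite{AA}. Theorem \ref{main} also contains the Gevrey assertions of \cite[Theorems 2.3 and 2.6]{AA}. We do not treat the $L^2$ and $H^\infty$ assertions of those two theorems.
\end{remark}

Section \ref{sec3} collects some standard facts on Gevrey norms. Theorem \ref{main} is proved in Section \ref{sec4} and Theorem \ref{main2} in Section \ref{sec5}. Section \ref{sec6} contains the counterexample, on which neither theorem depends.

\section{Preliminaries}\label{sec3}

Fix $\theta>1$ and write $H_\rho=H^0_{\rho;\theta}(\R)$, with norm $\|\cdot\|_\rho$. In particular, $\|\cdot\|_0$ is the $L^2$ norm. H\"older's inequality gives
\begin{equation}\label{holder}
\|v\|_{\rho'}\leq\|v\|_0^{1-\rho'/\rho}\|v\|_\rho^{\rho'/\rho},\qquad 0<\rho'<\rho.
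\end{equation}

\subsection{Gevrey norms in terms of derivatives}
Set
$$
\gamma_n=\gamma_n(\rho)=\Big(\frac{(\rho/\theta)^n}{n!}\Big)^\theta,\qquad n\in\N_0.
$$

\begin{lemma}\label{norms}
For $0<\rho'<\rho$ there is $C>0$ such that, for all $v\in H^\infty(\R)$,
$$
C^{-1}\|v\|_{\rho'}^2\leq\sum_{n\geq0}\gamma_n(\rho)^2\|\partial_x^nv\|_0^2\leq\|v\|_\rho^2.
$$
\end{lemma}

\begin{proof}
Put $y=\rho|\xi|^{1/\theta}/\theta$ and $s=\rho'/\rho$. Then $\gamma_n^2\xi^{2n}=(y^n/n!)^{2\theta}$, and
$$
(1-s)e^{sy}\leq\sup_n\frac{y^n}{n!}\leq\Big(\sum_n\Big(\frac{y^n}{n!}\Big)^{2\theta}\Big)^{1/(2\theta)}\leq e^y.
$$
Raise this to the power $2\theta$, and use $|\xi|^{1/\theta}\leq\jb{\xi}^{1/\theta}\leq1+|\xi|^{1/\theta}$ and Plancherel's theorem.
\end{proof}

Since $\binom nh\gamma_n\leq\binom nh^\theta\gamma_n=\gamma_{n-h}\gamma_h$, the Leibniz rule and \eqref{aj} give, pointwise,
\begin{equation}\label{leib}
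\gamma_n|\partial_x^n(a_jv)|\leq b_j\sum_{h=0}^nc_{n-h}\,\gamma_h|\partial_x^hv|,\qquad c_n:=C_*^{n+1}n!\,\gamma_n.
\end{equation}
Here $\sum_nc_n<\infty$ for every $\rho$, because $\theta>1$.

\subsection{The principal part and the lower order part}\label{split}
We write
$$
iP=L+B,\qquad L=\partial_t-a_3(t)\partial_x^3,\qquad B=i\sum_{j=0}^2a_j(t,x)D_x^j,
$$
and work in the Fr\'echet space $\G_\rho=\bigcap_{0<s<\rho}C([0,T];H_s)$.

By Lemma \ref{norms}, \eqref{leib} and Young's inequality for convolutions of sequences,
\begin{equation}\label{B}
\|B(t)v\|_{s'}\leq C_{s,s'}\|v\|_s,\qquad 0<s'<s,\quad t\in[0,T].
\end{equation}
If $u\in\G_\rho$, then $Bu$ is continuous in $t$ with values in $L^2$, so $Bu\in\G_\rho$ by \eqref{B} and \eqref{holder}. Thus $B$ acts continuously on $\G_\rho$.

For $F\in\G_\rho$ and $g\in H_\rho$, the problem $Lu=F$, $u(0)=g$ has the solution $u\in\G_\rho$ given by
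$$
\widehat u(t,\xi)=e^{-iA(t)\xi^3}\Big(\widehat g(\xi)+\int_0^te^{iA(\tau)\xi^3}\widehat F(\tau,\xi)\,d\tau\Big),\qquad A(t)=\int_0^ta_3(\tau)\,d\tau.
$$

\section{Proof of Theorem \ref{main}}\label{sec4}

It suffices to treat $m=0$, since $H^m_{s;\theta}$ embeds in $H^{m'}_{s';\theta}$ for all $m,m'$ when $s'<s$. By \eqref{a3}, $a_3$ has constant sign on $(0,T]$. Replacing $x$ by $-x$ if necessary, we assume $a_3\geq0$. We fix $0<\rho'<\rho_1<\rho$ and write $\gamma_n=\gamma_n(\rho_1)$.

The idea is as follows. In the $n$-th term of the series in Lemma \ref{norms}, one more derivative costs a factor $n^\theta$, so $a_jD_x^j$ costs $n^{j\theta}b_j$. A radius decreasing in $t$ gains a factor $n$. A radius decreasing in $x$ gains a factor $n^{1+2\theta}$, by Kato's identity. A geometric mean of the two gains will exceed the cost.

\subsection{Construction of the weights}
For $j=1,2$, the assumptions $\theta>1$ and $p<1/\theta$ allow us to choose $\alpha_j$ with
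\begin{equation}\label{alpha}
0<\tfrac12\big(j-\tfrac1\theta\big)<\alpha_j<\min\{1,r_j\}.
\end{equation}
We then choose $\delta\in(0,1)$ so small that
\begin{equation}\label{delta}
(1+\delta)\alpha_j\leq\sigma_j,\qquad \ell\alpha_j-(1-\delta)(1-\alpha_j)\leq k_j,\qquad j=1,2.
\end{equation}
This is possible because $\alpha_j<r_j$ makes both inequalities strict at $\delta=0$. Define the bounded positive function
$$
\varphi(t,x)=\eta\Big(t^\delta+\int_{-\infty}^x\jb{y}^{-1-\delta}\,dy\Big),
$$
where $\eta>0$ is so small that $\rho_2:=\rho_1e^{-\sup\varphi/(2\theta)}>\rho'$. With $\kappa=(\theta/\rho_1)^{2\theta}$ and a parameter $\lambda\geq1$, set
\begin{equation}\label{w}
w_n=\gamma_n^2\,e^{-(n+1)\varphi-2\lambda t},\qquad
\mu_n=\lambda+(n+1)\varphi_t+\kappa(n+1)^{1+2\theta}a_3\varphi_x
\end{equation}
for $n\in\N_0$, and $w_{-1}=0$. The three terms of $\mu_n$ are nonnegative.

In this section $c$ and $C$ denote positive constants independent of $n,t,x$ and $\lambda$, while $C_\lambda$ may depend on $\lambda$. The definitions give
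\begin{equation}\label{ratio}
w_n=\kappa(n+1)^{2\theta}e^\varphi\,w_{n+1},\qquad n\in\N_0,
\end{equation}
and $C_\lambda^{-1}\gamma_n(\rho_2)^2\leq w_n\leq\gamma_n^2$. Hence, by Lemma \ref{norms},
\begin{equation}\label{E}
C_\lambda^{-1}\|u(t)\|_{\rho'}^2\leq E_u(t):=\sum_{n\geq0}\int_\R w_n|\partial_x^nu|^2\,dx\leq\|u(t)\|_{\rho_1}^2.
\end{equation}

\begin{lemma}\label{pointwise}
Let $\varepsilon>0$. If $\lambda$ is large enough, then for all $n\in\N_0$ and $(t,x)\in(0,T]\times\R$
\begin{gather}
\partial_tw_n-a_3\partial_x^3w_n+3a_3\partial_xw_{n-1}\leq-\mu_nw_n,\label{gain}\\
(n+1)^{j\theta}b_j\leq\varepsilon\mu_n,\qquad j=0,1,2.\label{cost}
\end{gather}
\end{lemma}

\begin{proof}
The function $\varphi_x=\eta\jb{x}^{-1-\delta}$ is bounded and $|\varphi_{xx}|+|\varphi_{xxx}|\leq C\varphi_x$. From this and \eqref{ratio},
$$
|\partial_x^3w_n|\leq C(n+1)^3\varphi_xw_n,\qquad
\partial_xw_{n-1}=-n\varphi_xw_{n-1}\leq-\kappa n^{1+2\theta}\varphi_xw_n.
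$$
Also $\partial_tw_n=-(2\lambda+(n+1)\varphi_t)w_n$. So the left side of \eqref{gain} minus the right side is at most
$$
\Big(-\lambda+\big[C(n+1)^3+\kappa(n+1)^{1+2\theta}-3\kappa n^{1+2\theta}\big]a_3\varphi_x\Big)w_n.
$$
The square bracket is bounded above in $n$, because $1+2\theta>3$. Since $0\leq a_3\varphi_x\leq C$, we get \eqref{gain} for large $\lambda$.

For $j=1,2$ we apply $X+Y\geq X^{1-\alpha_j}Y^{\alpha_j}$ to the last two terms of $\mu_n$. By \eqref{a3} and \eqref{delta},
$$
\mu_n\geq c\,(n+1)^{1+2\theta\alpha_j}\,t^{\ell\alpha_j-(1-\delta)(1-\alpha_j)}\jb{x}^{-(1+\delta)\alpha_j}\geq C^{-1}(n+1)^{1+2\theta\alpha_j}\,b_j.
$$
By \eqref{alpha} we have $1+2\theta\alpha_j>j\theta$. So \eqref{cost} holds for $n\geq n_0$, with $n_0$ independent of $\lambda$. For $n<n_0$, and for $j=0$, the left side of \eqref{cost} is bounded, and it suffices to use $\mu_n\geq\lambda$.
\end{proof}

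\subsection{Energy estimate for the principal part}
For $u\in\G_\rho$ we define
$$
\|u\|_\pm^2=\sum_{n\geq0}\int_0^T\!\!\int_\R\mu_n^{\pm1}w_n|\partial_x^nu|^2\,dx\,dt,\qquad
\tn{u}^2=\sup_{t\in[0,T]}E_u(t)+\|u\|_+^2.
$$
If $\rho_1<s<\rho$, then $\mu_n^{\pm1}w_n$ and each term of \eqref{gain} are bounded in modulus by
$$
C_\lambda t^{\delta-1}(n+1)^{1+2\theta}\gamma_n^2\leq C_{\lambda,s}\,t^{\delta-1}\gamma_n(s)^2.
$$
By Lemma \ref{norms} these norms are therefore finite, and the series in the next proof converge absolutely.

\begin{proposition}\label{energy}
If $\lambda$ is large enough and $u,Lu\in\G_\rho$, then
$$
\tn{u}\leq2E_u(0)^{1/2}+4\|Lu\|_-.
$$
\end{proposition}

\begin{proof}
The function $z=\partial_x^nu$ belongs to $C^1([0,T];H^\infty(\R))$ and satisfies Kato's identity
$$
\partial_t|z|^2=a_3\partial_x^3|z|^2-3a_3\partial_x|\partial_xz|^2+2\Re(\bar z\,Lz).
$$
Multiplying by $w_n$ and integrating by parts we get, for $t>0$,
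\begin{align*}
\frac d{dt}\int w_n|\partial_x^nu|^2dx
&=\int(\partial_tw_n-a_3\partial_x^3w_n)|\partial_x^nu|^2dx+\int3a_3(\partial_xw_n)|\partial_x^{n+1}u|^2dx\\
&\quad+2\Re\int w_n\,\overline{\partial_x^nu}\;\partial_x^nLu\,dx.
\end{align*}
Integrate over $[0,t]$, sum over $n$, and shift the index in the second term on the right. The coefficient of $|\partial_x^nu|^2$ becomes the left side of \eqref{gain}. Hence, by the Cauchy--Schwarz inequality,
$$
E_u(t)+\sum_{n\geq0}\int_0^t\!\!\int_\R\mu_nw_n|\partial_x^nu|^2\,dx\,d\tau\leq E_u(0)+2\|u\|_+\|Lu\|_-.
$$
It follows that
$$
\tn{u}^2\leq2E_u(0)+4\tn{u}\,\|Lu\|_-\leq2E_u(0)+\tfrac12\tn{u}^2+8\|Lu\|_-^2,
$$
which gives the claim.
\end{proof}

\subsection{Estimate of the lower order part}

\begin{proposition}\label{small}
If $\lambda$ is large enough, then $\|Bu\|_-\leq\frac18\|u\|_+$ for all $u\in\G_\rho$.
\end{proposition}

\begin{proof}
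Let $\varepsilon>0$, take $\lambda$ as in Lemma \ref{pointwise}, and let $j\in\{0,1,2\}$. By \eqref{ratio}, \eqref{cost} and $\mu_h\leq\mu_{h+j}$,
$$
b_j(w_h/\mu_h)^{1/2}\leq C(h+1)^{j\theta}b_j\,(w_{h+j}/\mu_h)^{1/2}\leq C\varepsilon\,(\mu_{h+j}w_{h+j})^{1/2}.
$$
At each point the ratio $(w_n/\mu_n)^{1/2}/\gamma_n$ decreases with $n$. Multiplying \eqref{leib} by this ratio, with $v=D_x^ju$, we therefore obtain
$$
(w_n/\mu_n)^{1/2}|\partial_x^n(a_jD_x^ju)|\leq C\varepsilon\sum_{h=0}^nc_{n-h}\,(\mu_{h+j}w_{h+j})^{1/2}|\partial_x^{h+j}u|.
$$
Take the $\ell^2$ norm in $n$, using Young's inequality and $\sum c_n<\infty$, and then the $L^2$ norm in $(t,x)$. Summing over $j$ gives $\|Bu\|_-\leq C\varepsilon\|u\|_+$, with $C$ independent of $\varepsilon$ and $\lambda$. It remains to choose $\varepsilon=1/(8C)$.
\end{proof}

\subsection{Existence and uniqueness}
Fix $\lambda$ so that both propositions hold. Given $g\in H_\rho$ and $f\in C([0,T];H_\rho)$, we use Subsection \ref{split} to define $u_\nu\in\G_\rho$, $\nu\in\N_0$, by
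$$
Lu_0=if,\quad u_0(0)=g,\qquad\qquad Lu_{\nu+1}=-Bu_\nu,\quad u_{\nu+1}(0)=0.
$$
Propositions \ref{energy} and \ref{small} give
$$
\tn{u_{\nu+1}}\leq4\|Bu_\nu\|_-\leq\tfrac12\tn{u_\nu}.
$$
By \eqref{E}, Proposition \ref{energy} and $\mu_n\geq1$, it follows that
\begin{equation}\label{sum}
\sum_{\nu\geq0}\sup_{t\in[0,T]}\|u_\nu(t)\|_{\rho'}\leq C_\lambda\tn{u_0}\leq4C_\lambda\Big(\|g\|_\rho+\Big(\int_0^T\|f(\tau)\|_\rho^2\,d\tau\Big)^{1/2}\Big).
\end{equation}
The $u_\nu$ do not depend on $\rho'$, which is arbitrary in $(0,\rho)$. Hence $u=\sum u_\nu$ converges in $\G_\rho$. By the equations for the $u_\nu$, so does $\sum\partial_tu_\nu$. Thus $u\in C^1([0,T];H_{\rho'})$, $u(0)=g$ and $Lu=if-Bu$, that is, $u$ solves \eqref{CP}. The proof of \eqref{sum} applies on any subinterval $[0,t]$, with the same weights and constants, and this gives \eqref{WP}.

Finally, suppose that $u\in C([0,T];H_s)$ for some $s>0$, with $Pu=0$ and $u(0)=0$. Then $u$ and $Lu=-Bu$ belong to $\G_s$. The two propositions, with $s$ in place of $\rho$, give $\tn{u}\leq\frac12\tn{u}<\infty$. So $u=0$, and Theorem \ref{main} is proved. \qed

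\section{Proof of Theorem \ref{main2}}\label{sec5}

By Theorem \ref{main}, we only have to check that $j-2r_j<1/\theta$ for $j=1,2$. Suppose first that $k_j\leq\ell$. The denominator in \eqref{q} equals
$$
\bar\sigma_j(\ell+1)+(1-\bar\sigma_j)(k_j+1),
$$
so it is at least $k_j+1$ and at least $\bar\sigma_j(\ell+1)$. Both bounds are strict if $k_j<\ell$ and $\sigma_j<1$. The fraction in \eqref{q} is therefore at most $2r_j$, and $j-2r_j\leq q_j<1/\theta$.

Since $k<\ell$, the only other case is $j=1$ with $k'>\ell$. Then $1-2r_1\leq\max\{1-2\sigma_1,0\}<1/\theta$ by \eqref{extra}. \qed

\section{Proof of Proposition \ref{counter}}\label{sec6}

As in \cite{AACnec}, we look at frequencies of size $N$ at distance about $N^2$ from the origin. We choose a coefficient that is almost constant there, so that an explicit Gaussian packet violates \eqref{WP}. Write $\sigma=\sigma_1$ and set
$$
S=\sum_{\nu\geq0}4^{-\nu\sigma}\mathbf 1_{[4^\nu,\,3\cdot4^\nu]},\qquad
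d(x)=\frac1{\sqrt\pi}\int_\R e^{-(x-y)^2}S(y)\,dy,\qquad a_1=it^{k'}d(x).
$$
We have $0\leq S\leq\min\{1,C\jb{x}^{-\sigma}\}$. Hence $d$ is entire and $|d(z)|\leq C\jb{\Re z}^{-\sigma}$ for $|\mathrm{Im}\,z|\leq1$, so \eqref{aj} follows from Cauchy's estimates.

Let $A(t)=t^{\ell+1}/(\ell+1)$ and $K(t)=t^{k'+1}/(k'+1)$. Put
$$
y_0=\frac1{12A(T)},\qquad \rho=\frac{K(T)}2\Big(\frac{y_0}2\Big)^\sigma,\qquad R=4^\nu,\qquad N=\Big(\frac{y_0R}2\Big)^{1/2},
$$
where $\nu$ is large. The constants below do not depend on $\nu$. Since $S(y)=R^{-\sigma}$ for $|y-2R|\leq R$, we have $|S(y)-R^{-\sigma}|\leq e^{y_0(|y-2R|-R)}$ for all $y$. Consequently
\begin{equation}\label{flat}
|d(x)-R^{-\sigma}|\leq Ce^{-2N^2}e^{y_0|x-2R|}.
\end{equation}

Define $u(t,x)=V(t,x-2R)$, where
$$
\widehat V(t,\xi)=\exp\big(-iA(t)\xi^3+R^{-\sigma}K(t)\xi-(\xi-N)^2\big).
$$
Then $u\in C^1([0,T];H_s)$ for every $s$, and
$$
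f:=Pu=it^{k'}(d-R^{-\sigma})D_xu.
$$
Since $3A(t)y_0\leq1/4$ and $(\xi-N)^2\geq\xi^2/2-N^2$, we have
$$
|\widehat V(t,\xi+iy)|\leq Ce^{N^2-\xi^2/8},\qquad \xi\in\R,\quad |y|\leq y_0.
$$
The function $\widehat V(t,\cdot+iy)$ is the Fourier transform of $e^{yx}V$, so Plancherel's theorem gives
$$
\|e^{y_0|x|}D_xV(t)\|_0+\|V(t)\|_{3\rho}\leq Ce^{N^2}.
$$
Hence $\|f(t)\|_0\leq Ce^{-N^2}$ by \eqref{flat}, and $\|f(t)\|_{2\rho}\leq Ce^{N^2}$ by \eqref{B}. By \eqref{holder}, $\|f(t)\|_\rho\leq C$ on $[0,T]$.

From $\jb{\xi}^{1/\theta}\leq N^{1/\theta}+\jb{\xi-N}^{1/\theta}$ we get $\|u(0)\|_\rho\leq Ce^{\rho N^{1/\theta}}$. On the other hand, integrating $|\widehat V(T,\xi)|^2$ over $[N,N+1]$ gives
$$
\|u(T)\|_0\geq c\,e^{K(T)R^{-\sigma}N}=c\,e^{2\rho N^{1-2\sigma}}\geq c\,e^{2\rho N^{1/\theta}}.
$$
Letting $\nu\to\infty$, we see that for $m=0$ and this $\rho$ the estimate \eqref{WP} fails for every choice of $\rho'>0$ and $C$. \qed

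\end{document}
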